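\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EA}{\mathbb{E}_A}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\title{An elementary proof of the simplex theorem for thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iosevich and Magyar that a compact
subset of $\R^k$ whose Hausdorff dimension is close enough to $k$ contains a
similar copy of a prescribed non-degenerate simplex with $k$ vertices. The
proof uses neither Fourier analysis nor a density theorem, and it gives an
explicit threshold.
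\end{abstract}

\maketitle

\section{Introduction.}

Geometric Ramsey theory asks which finite patterns cannot be avoided by a large
set. For sets of positive upper density in $\R^k$, Bourgain \cite{Bo} proved
that a non-degenerate simplex with $k$ vertices is unavoidable at every large
scale. Hausdorff dimension is a much weaker notion of size. A subset of the
line of dimension $1$ may miss all three-term progressions (Keleti \cite{Ke}),
and a subset of the plane of dimension $2$ may miss all triangles of a given
shape (Falconer \cite{Fa}, Maga \cite{Mag}).

\vskip.125in

On the positive side, Iosevich and Liu \cite{IL} found equilateral triangles in
subsets of $\R^d$, $d\geq4$, of large dimension. Iosevich and Magyar \cite{IM}
then showed that some dimension smaller than $k$ forces a similar copy of any
given non-degenerate simplex with $k$ vertices in $\R^k$. They count copies of
the simplex with respect to a mollified Frostman measure. Fourier decay of
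spherical measures shows that the count changes little between consecutive
scales, and the count at the initial scale is bounded below by a quantitative
form of Bourgain's theorem due to Lyall and Magyar \cite{LM}.

\vskip.125in

In this note we keep the comparison of consecutive scales and replace both
analytic inputs by elementary observations. First, on a cube where the density
ratio of a Frostman measure is largest, the Frostman constant is exactly $1$.
This forces the measure to be almost uniform at the initial scale, where the
lower bound becomes a union bound. Second, if dilations are averaged together
with rotations, then one application of Cauchy--Schwarz leads to averages over
solid shells. These are estimated by discarding the grid cubes that do not meet
the boundary. The only result we quote is Frostman's lemma.

\vskip.125in

Zooming in on a dense cube is not a new idea. It appears in \cite[Lemma 1]{IM},
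where it is attributed to Petridis and gives the constant $4$. Kuca, Orponen
and Sahlsten \cite{KOS} zoomed in to obtain a measure that looks uniform at
coarse scales, in their work on parabolic patterns; see \cite{CLS} for later
developments. They build a new measure using Hausdorff content and then verify
energy and spectral gap conditions. Our Lemma \ref{L1} is a shortcut to the
same end. A discrete counterpart is the minimal counterexample argument of
Lott, Magyar and Ponagandla \cite{LMP} for simplices in $\Z^d$. Moving one
vertex around a circle while the others stay fixed is the mechanism of
\cite{Bo} and \cite{IM}, and we exploit it in the manner of van der Corput's
inequality.

\section{Main result.}

Let $k\geq2$. A \emph{non-degenerate simplex} is an affinely independent set
$V=\{v_1,\dots,v_k\}\subseteq\R^k$. Write $H_j$ for the affine span of the
vertices other than $v_j$, which has dimension $k-2$, and put
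$r_j:=\operatorname{dist}(v_j,H_j)$. As in \cite{IM}, the shape of $V$ enters
only through the ratio
\[
\de(V):=\frac{\min_j r_j}{\operatorname{diam}V}\in(0,1].
\]
A \emph{similar copy} of $V$ is a set $x+\la U(V)$ with $x\in\R^k$, $\la>0$ and
$U\in SO(k)$.

\begin{thm}\label{T1}
Let $k\geq2$ and $0<\de\leq1$, and put
\[
s_0:=k-\frac{1}{110\,k\log_2(k/\de)}.
\]
Every compact set $E\subseteq\R^k$ of Hausdorff dimension $\dim E\geq s_0$
contains a similar copy of every non-degenerate simplex $V$ with
$\de(V)\geq\de$.
\end{thm}

\begin{remark}
This is \cite[Theorem 1]{IM}, with a formula for the threshold $s_0(k,\de)<k$,
which is not computed there. We have not tried to optimize the constant.
\end{remark}

\begin{remark}
The paper \cite{IM} also contains an extension to distance graphs. We treat
only simplices here.
\end{remark}

\section{Proof of Theorem \ref{T1}.}

Let $Q_0:=[0,1)^k$. For $n\geq0$ let $\D_n$ be the partition of $\R^k$ into the
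cubes $16^{-n}(z+Q_0)$, $z\in\Z^k$. Lebesgue measure is denoted by $|\cdot|$,
and all functions are real-valued and Borel.

Frostman's lemma \cite[Theorem 8.8]{Mat} states that if $E$ is compact and
$0<t<\dim E$, then $E$ supports a probability measure $\nu$ such that
$\nu(B(x,r))\leq Cr^t$ for some constant $C$ and all balls $B(x,r)$. We begin
by removing the constant.

\begin{lemma}\label{L1}
Let $0<\eps<1$ and let $E\subseteq\R^k$ be compact with $\dim E>k-\eps$. After
translating and dilating $E$, there is a probability measure $\mu$ with
$\mu(E\cap Q_0)=1$ and
\[
\mu(Q)\leq16^{\eps n}|Q|\qquad\text{for all } n\geq0,\ Q\in\D_n.
\]
\end{lemma}

\begin{proof}
Put $s:=k-\eps$ and take $\nu$ as above with $s<t<\dim E$. For $Q\in\D_n$ the
quantity $16^{ns}\nu(Q)$ is $O(16^{-n(t-s)})$, and only finitely many cubes of
each $\D_n$ meet $E$. Hence this quantity attains a positive maximum over all
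$n\geq0$ and $Q\in\D_n$, say at $Q^*\in\D_m$. By maximality,
\[
\frac{\nu(Q)}{\nu(Q^*)}\leq16^{-ns}=16^{\eps n}\,16^{-nk}
\qquad\text{for all } n\geq0,\ Q\in\D_{m+n}.
\]
The homothety taking $Q^*$ to $Q_0$ takes $\D_{m+n}$ to $\D_n$. Apply it to $E$
and to the measure $\nu|_{Q^*}/\nu(Q^*)$.
\end{proof}

Given such a measure $\mu$, let $f_n$ be the function equal to $\mu(Q)/|Q|$ on
each $Q\in\D_n$. Then
\begin{equation}\label{fn}
0\leq f_n\leq16^{\eps n}\1_{Q_0},\qquad \int f_n=1,\qquad
\int_Q(f_{n+1}-f_n)=0\quad(Q\in\D_n).
\end{equation}

Fix a simplex $V$ with $\de(V)\geq\de$. We may assume that $v_1=0$ and
$\operatorname{diam}V=1/(4k)$, so that $r_j\geq\de/(4k)$ for every $j$. Let
$A=\la U$ be a random linear map, where $U$ is Haar distributed in $SO(k)$ and,
independently, $\la\in[1/2,1]$ has density proportional to $\la^{k-1}$. By the
invariance of Haar measure and by polar coordinates,
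\begin{itemize}
\item[(a)] for each $R\in SO(k)$, the map $AR$ has the same distribution as $A$;
\item[(b)] for each $w\neq0$, the vector $Aw$ is uniformly distributed in the
shell $\{z:\ |w|/2\leq|z|\leq|w|\}$.
\end{itemize}
We count similar copies of $V$ by the multilinear form
\[
T(h_1,\dots,h_k):=\EA\int_{\R^k}\prod_{i=1}^k h_i(x+Av_i)\,dx,
\]
and abbreviate $T(h):=T(h,\dots,h)$. Changing one argument at a time gives
\begin{equation}\label{tel}
T(f)-T(h)=\sum_{j=1}^k
T(\underbrace{f,\dots,f}_{j-1},\,f-h,\,\underbrace{h,\dots,h}_{k-j}).
\end{equation}
The next lemma is the only place where the non-degeneracy of $V$ is used.

\begin{lemma}\label{L2}
Let $n\geq1$ and suppose that $|h_i|\leq\1_{Q_0}$ for $1\leq i\leq k$. If one
of these functions has integral zero over every cube of $\D_n$, then
\[
|T(h_1,\dots,h_k)|\leq k^2\de^{-1}2^{-n}.
\]
\end{lemma}

\begin{proof}
Let $g=h_j$ be the function in question and put $\ell:=16^{-n}$. Consider a
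ball $B$ of radius $\rho$. The cubes of $\D_n$ contained in $B$ contribute
nothing to $\int_Bg$. The rest of $B$ lies within distance $\sqrt k\,\ell$ of
the boundary sphere, whose area is $k|B|/\rho$. Thus
$|\int_Bg|\leq k^{3/2}\ell|B|/\rho$. Applying this to concentric balls of radii
$|w|$ and $|w|/2$ and subtracting, we obtain from (b) that
\begin{equation}\label{shell}
|\EA\,g(y+Aw)|\leq\frac{1+2^{1-k}}{1-2^{-k}}\cdot\frac{k^{3/2}\ell}{|w|}
\leq\frac{2k^{3/2}\ell}{|w|}\qquad(y\in\R^k,\ w\neq0).
\end{equation}

Translating $V$ does not change $T$, so for the rest of this proof we may
assume that $0\in H_j$. Then $H_j^\perp$ is a plane. Put $M:=4^n$, and let
$R\in SO(k)$ fix $H_j$ pointwise and rotate $H_j^\perp$ by the angle $2\pi/M$.
The points $w_a:=R^av_j$, $1\leq a\leq M$, form a regular $M$-gon of
circumradius $r_j$, and therefore
\begin{equation}\label{sep}
|w_a-w_b|\geq2r_j\sin\frac{\pi}{M}\geq\frac{4r_j}{M}\geq\frac{\de}{kM}
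\qquad(a\neq b).
\end{equation}
The product $F(x,A):=\prod_{i\neq j}h_i(x+Av_i)$ is unchanged when $A$ is
replaced by $AR^a$. Making this replacement and averaging over $a$, we find
by (a) that
\[
T(h_1,\dots,h_k)=\EA\int F(x,A)\,\frac1M\sum_{a=1}^M g(x+Aw_a)\,dx.
\]
Since $\int F(x,A)^2\,dx\leq1$ for every $A$, the Cauchy--Schwarz inequality
and the substitution $y=x+Aw_a$ give
\[
T(h_1,\dots,h_k)^2\leq\frac1{M^2}\sum_{a,b=1}^M
\int g(y)\,\EA\,g\big(y+A(w_b-w_a)\big)\,dy.
\]
Recall that $|g|\leq\1_{Q_0}$. Each of the $M$ terms with $a=b$ is at most $1$.
By \eqref{shell} and \eqref{sep}, each remaining term is at most
$2k^{5/2}\ell M/\de$. As $1/M=\ell M=4^{-n}$, we conclude that
\[
T(h_1,\dots,h_k)^2\leq\big(1+2k^{5/2}\de^{-1}\big)4^{-n}
\leq k^4\de^{-2}4^{-n}.\qedhere
\]
\end{proof}

We now prove the theorem. Set
\[
N:=\lceil8\log_2(k/\de)\rceil,\qquad \eps:=\frac1{12kN}.
\]
Since $N\leq9\log_2(k/\de)$, we have $\dim E\geq s_0>k-\eps$. Translating and
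dilating $E$ does not affect the conclusion, so we may take $\mu$ from Lemma
\ref{L1} and use the functions $f_n$ in \eqref{fn}.

\medskip

\emph{The initial scale.} We have $|Av_i|\leq1/(4k)$ for all $i$. Hence all the
points $x+Av_i$ lie in $Q_0$ whenever $x$ lies in the open concentric cube of
side $1-1/(2k)$, and
\[
T(\1_{Q_0})\geq\Big(1-\frac1{2k}\Big)^k\geq\frac12.
\]
By \eqref{fn}, the function $h:=16^{-\eps N}f_N$ satisfies
$0\leq h\leq\1_{Q_0}$ and
\[
\int(\1_{Q_0}-h)=1-16^{-\eps N}\leq3\eps N=\frac1{4k}.
\]
Apply \eqref{tel} with $f=\1_{Q_0}$. Each of its $k$ terms is at most
$\int(\1_{Q_0}-h)$, and so
\begin{equation}\label{base}
T(f_N)\geq T(h)\geq\frac12-\frac14=\frac14.
\end{equation}

\medskip

\emph{The finer scales.} Let $n\geq N$. By \eqref{fn}, the functions $f_n$,
$f_{n+1}$ and $f_{n+1}-f_n$ are bounded in absolute value by
$16^{\eps(n+1)}\1_{Q_0}$, and the last of them has integral zero over every
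cube of $\D_n$. Thus \eqref{tel} and Lemma \ref{L2} give
\[
|T(f_{n+1})-T(f_n)|\leq k^3\de^{-1}\,2^{-n}\,16^{k\eps(n+1)}
=k^3\de^{-1}\,2^{-n}\,2^{(n+1)/(3N)}.
\]
At $n=N$ the right side is at most $2k^3\de^{-1}2^{-N}\leq1/16$, because
$2^N\geq(k/\de)^8\geq32k^3/\de$. Each time $n$ increases by one, it is
multiplied by $2^{-1+1/(3N)}<2/3$. Its sum over $n\geq N$ is therefore at most
$3/16$, and \eqref{base} yields
\[
T(f_n)\geq\frac1{16}\qquad\text{for all } n\geq N.
\]

\medskip

\emph{Passing to the limit.} For each $n\geq N$ there are consequently
$x_n\in\R^k$, $\la_n\in[1/2,1]$ and $U_n\in SO(k)$ such that $f_n$ is positive
at all $k$ points $x_n+\la_nU_nv_i$. Each of these points lies in a cube of
$\D_n$ of positive $\mu$-measure, hence within distance $\sqrt k\,16^{-n}$ of
$E$. Also $x_n\in Q_0$, since $v_1=0$. Along a subsequence, $(x_n,\la_n,U_n)$
converges to a limit $(x,\la,U)$ with $\la\geq1/2$ and $U\in SO(k)$. As $E$ is
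closed, $x+\la U(V)\subseteq E$, and the proof of Theorem \ref{T1} is complete.
\qed

\end{document}
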